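\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\DeclareMathOperator{\PM}{pm}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The number of perfect matchings in a connected graph of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest number of perfect matchings in a graph of order $2n$, maximum degree $d$ and prescribed connectivity. For every fixed connectivity and all sufficiently large $d$, we determine its exponential growth rate, and we describe the unique extremal graph whenever $n\ge 3d$ is a multiple of $d$. In particular, a connected graph has at most $((d-1)!)^{n/d}((d-1)^{n/d}+1)$ perfect matchings. For large line sums, this is the sharp form of the Br\'egman--Minc inequality for fully indecomposable matrices. Earlier sharp results of this kind for simple graphs, beginning with the work of Horak and Kim, concern the degree $d=3$. Our main tool is a version of Br\'egman's inequality with an explicit remainder term.
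\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Extremal counting problems for graphs often have a disconnected answer: one small graph performs best in relation to its order, and the maximum is attained by disjoint copies of it. If connectivity is required, the copies have to be linked, and one has to find out how this can be done at the least cost. Maximal independent sets provide a classical example; see \cite{MM} for arbitrary graphs and \cite{Furedi,GGG} for connected graphs.

We consider this question for the number $\PM(G)$ of perfect matchings of a graph $G$, which also counts dimer configurations in statistical physics and Kekul\'e structures in chemistry \cite{LP}. Graphs are simple unless stated otherwise. The basic upper bound is
\begin{equation}\label{eq:bregman}
\PM(G)\le\prod_{v\in V(G)}\bigl((\deg v)!\bigr)^{1/(2\deg v)}.
\end{equation}
For bipartite graphs, it follows from the permanent inequality that was conjectured by Minc \cite{Minc} and proved by Br\'egman \cite{Bregman}; short proofs were found by Schrijver \cite{Schrijver} and Radhakrishnan \cite{Rad}. The general case is due to Kahn and Lov\'asz (unpublished) and to Alon and Friedland \cite{AF}. Thus a graph of order $2n$ and maximum degree $d$ has at most $(d!)^{n/d}$ perfect matchings, with equality for disjoint copies of $K_{d,d}$. Regular graphs for which $d$ does not divide $n$ were studied by Merriell \cite{Merriell}, and recently by Anwar \cite{Anwar}, who treats large $d$ and small remainders.

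Much less is known about connected graphs. Galbiati \cite{Galbiati} obtained the sharp bound $2^n+1$ for connected cubic multigraphs. A theorem of Donald, Elwin, Hager and Salamon \cite{DEHS} gives $(d-1)^n+1$ for connected $d$-regular bipartite multigraphs. For simple graphs and $d\ge3$, however, these bounds are weaker than \eqref{eq:bregman}. Horak and Kim \cite{HK} solved the problem for simple connected cubic graphs: for $n\ge6$ the maximum is $4F_{n-1}$, where $F_n$ is the $n$-th Fibonacci number. They conjectured the value $F_n+2F_{n-1}+2$ for $3$-connected cubic graphs, which are the subject of the recent preprint \cite{cubic}. As far as we know, even the exponential growth rate of the maximum for connected graphs has not been determined for any $d\ge4$.

We solve this problem for all large $d$.

\begin{theorem}\label{thm:connected}
There is a constant $d_0$ such that the following holds for $d\ge d_0$. If $G$ is a connected graph of order $2n$ and maximum degree at most $d$, then
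\[
\PM(G)\le\bigl((d-1)!\bigr)^{n/d}\bigl((d-1)^{n/d}+1\bigr).
\]
Equality holds if and only if $t=n/d$ is an integer and $G$ arises from $t$ disjoint copies of $K_{d,d}$ by deleting an edge $x_hy_h$ from the $h$-th copy and inserting the edges $y_hx_{h+1}$ \textup(indices modulo $t$\textup). Every other such graph satisfies $\PM(G)\le\bigl((d-1)\,(d-1)!\bigr)^{n/d}$.
\end{theorem}

The bipartite graph of a fully indecomposable matrix is connected, so the same bound holds for the permanent of a fully indecomposable $(0,1)$-matrix of order $n$ with line sums at most $d$. Applying the theorem to each component also gives a sharp stability result: if no component of a graph of order $2n$ and maximum degree $d\ge d_0$ is a $K_{d,d}$, then it has at most $\bigl((d-1)!\,\sqrt{(d-1)^2+1}\,\bigr)^{n/d}$ perfect matchings.

For higher connectivity, the answer is more intricate. Let $\calG(n,d,k)$ be the class of $(2k-1)$-edge-connected graphs of order $2n$ and maximum degree at most $d$, and let $f(n,d,k)$ be the maximum of $\PM(G)$ over this class.

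\begin{theorem}\label{thm:main}
For every $k\ge1$ there is a constant $d_0(k)$ such that the following holds for $d\ge d_0(k)$ and $n\ge3d$. Let $\theta$ be the largest eigenvalue of the integer matrix of order $\lfloor k/2\rfloor+1$ given in \eqref{eq:T}.
\begin{enumerate}
\item If $d$ divides $n$, then exactly one graph in $\calG(n,d,k)$ attains $f(n,d,k)$. As $n\to\infty$ through the multiples of $d$, we have $f(n,d,k)\sim\theta^{n/d}$.
\item If $d$ does not divide $n$, then $\frac12\theta^{n/d-2}\le f(n,d,k)\le\theta^{n/d}$.
\end{enumerate}
For fixed $k$, the growth constant satisfies
\begin{equation}\label{eq:theta}
\theta=d!\,\Bigl(1-\frac kd+\frac{\binom k2+\lfloor k^2/4\rfloor}{d^2}+O(d^{-3})\Bigr).
\end{equation}
\end{theorem}

The extremal graph in (1) and the graphs that give the lower bound in (2) are $d$-regular, bipartite and $2k$-connected. Hence the theorem applies to every fixed vertex- or edge-connectivity, and it remains true if only regular or only bipartite graphs are admitted.

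Some restriction on $d$ is needed, since the result of Horak and Kim shows that Theorem~\ref{thm:connected} fails for $d=3$. Our thresholds are very large: the proof requires $\log d$ to exceed a constant multiple of $k^2$. The degrees $4\le d<d_0(k)$ remain open, and so does the exact maximum when $d$ does not divide $n$.

We describe the extremal graphs in Section~\ref{sec:description} and count their perfect matchings in Section~\ref{sec:lower}. The remaining sections contain the proof of the upper bounds. Section~\ref{sec:pre} provides a remainder term for Br\'egman's inequality. In Section~\ref{sec:local}, it is used to reduce the problem to graphs made of copies of $K_{d,d}$ with at most $k$ missing edges each, which already yields Theorem~\ref{thm:connected}. The best arrangement of these pieces is found in Section~\ref{sec:global}.

\section{Description of the optimal graphs}\label{sec:description}

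Throughout the paper, $k\ge1$ is fixed, $d$ is sufficiently large in terms of $k$, and all constants implied by $O$-terms depend on $k$ only. We put $a=\lceil k/2\rceil$ and $b=\lfloor k/2\rfloor$, so that $ab=\lfloor k^2/4\rfloor$. The graph without vertices has one perfect matching. A graph in $\calG(n,d,k)$ is \emph{optimal} if it attains $f(n,d,k)$.

\begin{definition}
\begin{enumerate}
\item A \emph{bead} is obtained from $K_{d,d}$, with classes $A$ and $B$, by deleting $k$ disjoint edges $x_1y_1,\dots,x_ky_k$, where $y_s\in A$ for $s\le a$ and $y_s\in B$ for $s>a$.
\item The \emph{chain} $C_t$ consists of $t$ beads in a row, where $y_s$ in each bead is joined to $x_s$ in the next bead for $1\le s\le k$.
\item For $t\ge3$ and a permutation $\sigma$ of $\{1,\dots,k\}$, the \emph{necklace} $N_t(\sigma)$ is obtained from $C_t$ by joining $y_s$ in the last bead to $x_{\sigma(s)}$ in the first bead for $1\le s\le k$.
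\end{enumerate}
\end{definition}

The $k$ edges between consecutive beads form a \emph{link}. The link edge at $y_s$ is a \emph{forward edge} if $s\le a$, and a \emph{backward edge} otherwise. We call $\sigma$ \emph{admissible} if it maps $\{1,\dots,a\}$ onto itself. In this case, $\sigma'$ and $\sigma''$ denote its restrictions to $\{1,\dots,a\}$ and $\{a+1,\dots,k\}$. We call $\sigma$ \emph{reversing} if $k$ is even and $\sigma$ interchanges these two sets.

The best choice of $\sigma$ depends on the parity of $t$.

\begin{definition}\label{def:optimal}
For even $t$, let $N_t^*=N_t(\id)$. For odd $t$, let $N_t^*=N_t(\sigma)$, where $\sigma$ is admissible and each of $\sigma'$ and $\sigma''$ has the following cycle type: on a set of even size, it consists of $2$-cycles; on a set of odd size at least $3$, it consists of $2$-cycles and one $3$-cycle; on a single point, it is the identity.
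\end{definition}

Relabelling all beads in the same way shows that $N_t(\sigma)$ depends, up to isomorphism, only on the cycle types of $\sigma'$ and $\sigma''$. So $N_t^*$ is well defined, and we can state the structural part of our result.

\begin{theorem}\label{thm:structure}
For $d\ge d_0(k)$ and $t\ge3$, the necklace $N_t^*$ is the unique optimal graph in $\calG(td,d,k)$.
\end{theorem}

The matrix in Theorem~\ref{thm:main} is $T=(T_{ij})_{0\le i,j\le b}$, where
\begin{equation}\label{eq:T}
T_{ij}=\sum_{p=0}^{a-i}\sum_{q=0}^{b-i}(-1)^{p+q}\binom{a-i}{p}\binom{a-p}{j}\binom{b-i}{q}\binom{b-q}{j}\,(d-i-j-p-q)!.
\end{equation}

\begin{remark}
For $k=1$, we get $\theta=(d-1)\,(d-1)!$. For $k=2$, we get $\theta=(d-2)!\,\lambda_1$ and
\[
\PM(N_t^*)=\bigl((d-2)!\bigr)^t\bigl(\lambda_1^t+\lambda_2^t+2(d-2)^t\bigr),
\]
where $\lambda_1>\lambda_2$ are the roots of $x^2-(d^2-3d+4)x-(d-2)$. Substituting $d=3$ and $n=3t$ gives $F_n+2F_{n-1}+2$. The case $k=2$ of Theorem~\ref{thm:structure} is therefore the counterpart of the conjecture of Horak and Kim for large degree.
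\end{remark}

\section{The lower bound}\label{sec:lower}

A set of vertices in a bipartite graph is \emph{balanced} if it contains equally many vertices of both classes. The following estimates for almost complete bipartite graphs are needed for both bounds.

\begin{lemma}\label{lem:basic}
Let $F$ arise from $K_{r,r}$, $r\ge3$, by deleting $\delta$ edges, and let $\nu$ be the number of pairs of disjoint deleted edges.
\begin{enumerate}
\item We have
\[
r!\Bigl(1-\frac\delta r\Bigr)\le\PM(F)\le r!\Bigl(1-\frac\delta r+\frac{\nu}{r(r-1)}\Bigr),
\]
and the upper bound exceeds $\PM(F)$ by at most $\binom\delta3(r-3)!$.
\item Let $r=d$ and $\delta\le d/4$. If $S\subseteq S'$ are balanced, $|S'|\le2\delta$ and $|S'\setminus S|=2h$, then
\[
\Bigl(1-\frac{2\delta}d\Bigr)d^{-h}\le\frac{\PM(F-S')}{\PM(F-S)}\le(d-2\delta)^{-h}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) consists of the first three Bonferroni inequalities. In part (2), we may assume that $h\ge1$. Let $|S|=2j$. By (1),
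\[
\frac{d-2\delta}{d-\delta}\,(d-j)!\le\PM(F-S)\le(d-j)!,
\]
and the same holds for $S'$ with $j+h$ in place of $j$. The assertion follows, since $(d-j)!/(d-j-h)!$ lies between $(d-\delta)^h$ and $d^h$.
\end{proof}

In particular, the number $P$ of perfect matchings of a bead satisfies
\begin{equation}\label{eq:P}
P=d!\Bigl(1-\frac kd+\binom k2\frac1{d^2}+O(d^{-3})\Bigr).
\end{equation}
For chains, it is essential that the error term does not grow with the length.

\begin{lemma}\label{lem:chain}
We have $\PM(C_t)=(T^t)_{00}$, and uniformly in $t\ge1$,
\[
\PM(C_t)=\theta^t\exp\Bigl(-\frac{ab}{d^2}+O(d^{-3})\Bigr).
\]
In particular, $\theta=P\exp(ab/d^2+O(d^{-3}))$, and \eqref{eq:theta} holds.
\end{lemma}

\begin{proof}
The part of $C_t$ to the left of a link is balanced. So a perfect matching uses equally many forward and backward edges in each link. Suppose that $i$ edges of each kind have been chosen in the link to the left of a bead. Then there are $T_{ij}$ ways to choose $j$ edges of each kind in the link to its right and to match the rest of the bead. This follows by inclusion--exclusion, where $p$ and $q$ count the deleted edges $x_sy_s$ with $s\le a$ and $s>a$ that are forced into the matching. Hence $c_t:=\PM(C_t)=(T^t)_{00}$. The entries of $T$ are positive by Lemma~\ref{lem:basic}, so $c_t^{1/t}\to\theta$ by the Perron--Frobenius theorem.

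Remove a balanced set of $2j$ of the vertices $y_s$ from the last bead of a chain. This does not change which sets of link edges can occur in a perfect matching. Applying Lemma~\ref{lem:basic}(2) to each of these sets, we see that the number of perfect matchings is multiplied by $d^{-j}(1+O(1/d))$. The same holds for the vertices $x_s$ of the first bead. Classifying the perfect matchings of $C_{t+u}$ by their edges in the $t$-th link, we obtain
\[
\frac{c_{t+u}}{c_tc_u}=1+\sum_{j=1}^b\binom aj\binom bjd^{-2j}\bigl(1+O(1/d)\bigr)=\exp\Bigl(\frac{ab}{d^2}+O(d^{-3})\Bigr).
\]
Thus there are numbers $\omega_\pm=\exp(ab/d^2+O(d^{-3}))$ such that $\omega_-c_t$ is supermultiplicative and $\omega_+c_t$ is submultiplicative. Fekete's lemma gives $\omega_-c_t\le\theta^t\le\omega_+c_t$. The last assertion follows from the case $t=1$ and \eqref{eq:P}.
\end{proof}

Closing the chain recovers the factor $\exp(ab/d^2)$.

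\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item Let $\sigma$ be admissible and $t\ge3$. Then $N_t(\sigma)$ is $d$-regular, bipartite and $2k$-connected, and $\PM(N_t(\sigma))\ge\theta^t(1-O(d^{-3}))$. Moreover, $\PM(N_t(\sigma))\sim\theta^t$ as $t\to\infty$.
\item For every $n\ge3d$, there is a $d$-regular, bipartite, $2k$-connected graph of order $2n$ with at least $\frac12\theta^{n/d-2}$ perfect matchings.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The graph is regular and bipartite by construction. If fewer than $2k$ vertices are removed, then every bead stays connected and at most one link loses all its edges. So the graph is $2k$-connected. Counting only the perfect matchings that use either no edge of the closing link or one edge of each kind, we find as in the previous proof that
\[
\PM(N_t(\sigma))\ge\PM(C_t)\Bigl(1+\frac{ab}{d^2}-O(d^{-3})\Bigr)\ge\theta^t\bigl(1-O(d^{-3})\bigr).
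\]

For $I,J\subseteq\{1,\dots,k\}$, let $D_{I,J}$ be the number of perfect matchings of a bead from which the $x_s$ with $s\in I$ and the $y_s$ with $s\in J$ have been removed. Then $\PM(N_t(\sigma))=\sum_J(D^t)_{\sigma(J),J}$. The matrix $D$ splits into diagonal submatrices according to the difference between the numbers of forward and backward edges. If this difference is not zero, then all entries are at most $(d-1)!$, and the spectral radius is at most $2^k(d-1)!<\theta$. The submatrix for difference zero is positive and symmetric. Its largest eigenvalue is $\theta$, because $(D^t)_{\emptyset,\emptyset}=\PM(C_t)$. Its positive unit eigenvector is unique and therefore invariant under $\sigma$. It follows that $\PM(N_t(\sigma))/\theta^t\to1$.

(2) Let $t=\lfloor n/d\rfloor$ and $r=n-(t-1)d$. Take vertices $u_i$ and $v_i$ for $i$ modulo $r$, join $u_i$ to $v_i,\dots,v_{i+d-1}$, and delete the edges $u_1v_1,\dots,u_kv_k$. This graph has the perfect matching $\{u_iv_{i+1}\}$. It stays connected when fewer than $2k$ vertices are removed, since consecutive remaining vertices $u_i$ still have a common neighbour and no vertex becomes isolated. Use it in place of one bead of $N_t(\id)$. The resulting graph is regular, bipartite and $2k$-connected, and it has at least $\PM(C_{t-1})\ge\frac12\theta^{t-1}$ perfect matchings.
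\end{proof}

\section{The upper bound: preliminaries}\label{sec:pre}

\subsection{A remainder term for Br\'egman's inequality}

We write $g(r)=(\log r!)/r$, and $N(v)$ denotes the neighbourhood of a vertex $v$. The proof of the next theorem exposes a random matching in random order, as in Radhakrishnan's proof \cite{Rad}. The gain comes from the edges whose two ends have different degrees in the part that has not yet been exposed.

\begin{theorem}\label{thm:remainder}
Let $H$ be a bipartite graph with classes $R$ and $R'$ and maximum degree at most $d$, where $d\ge2$ is arbitrary. Suppose that $\PM(H)>0$, and let $M\colon R\to R'$ be a uniformly random perfect matching. Then
\[
\log\PM(H)\le\frac12\sum_{v\in V(H)}g(\deg v)-\kappa_d\,\E\sum_{x\in R}\,\sum_{y\in N(x)}\bigl|M^{-1}(N(x))\mathbin{\triangle}N(y)\bigr|,
\]
where
\[
\kappa_d=\sum_{s=3}^{2d-1}\frac{(s-1)(s-2)(2d-s)}{8s^3\cdot2d(2d-1)(2d-2)(2d-3)}\sim\frac{\log d}{64d^3}\qquad(d\to\infty).
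\]
\end{theorem}

\begin{proof}
First consider any bipartite graph $F$ that has a perfect matching. For an edge $xy$, let $p_{xy}$ be the probability that it belongs to a uniformly random perfect matching of $F$, and let $q_{xy}=(\deg_Fx\cdot\deg_Fy)^{-1/2}$. The $p_{xy}$ add up to $1$ at every vertex, and so
\[
\sum_{xy}p_{xy}\log\frac1{q_{xy}}=\frac12\sum_v\log\deg_Fv,\qquad
\sum_{xy}p_{xy}=\frac12\sum_{xy}\Bigl(\frac1{\deg_Fx}+\frac1{\deg_Fy}\Bigr).
\]
From $p\log(q/p)\le q-p$, we obtain
\begin{equation}\label{eq:one-step}
\sum_{xy}p_{xy}\log\frac1{p_{xy}}\le\Psi(F):=\frac12\sum_v\log\deg_Fv-\frac12\sum_{xy}\bigl((\deg_Fx)^{-1/2}-(\deg_Fy)^{-1/2}\bigr)^2.
\end{equation}
(The sum of squares is familiar from the theory of the Randi\'c index \cite{CGHP}.)

Now give the elements of $R$ independent uniform labels in $[0,1]$, and expose the values of $M$ in order of decreasing label. Let $R_\tau$ contain each element of $R$ independently with probability $\tau$. If $x$ has label $\tau$, then the set of elements not exposed before $x$ is distributed as $R_\tau$ conditioned on $x\in R_\tau$. The chain rule for the entropy $\Ent$ therefore gives
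\[
\log\PM(H)=\int_0^1\sum_{S\subseteq R}\Pr(R_\tau=S)\sum_{x\in S}\Ent\bigl(M(x)\bigm|M|_{R\setminus S}\bigr)\,\frac{d\tau}\tau.
\]
Given $M|_{R\setminus S}$, the rest of $M$ is a uniformly random perfect matching of $H[S\cup M(S)]$. By \eqref{eq:one-step},
\begin{equation}\label{eq:integral}
\log\PM(H)\le\E_M\int_0^1\E_{R_\tau}\Psi\bigl(H[R_\tau\cup M(R_\tau)]\bigr)\,\frac{d\tau}\tau,
\end{equation}
where $M$ and $R_\tau$ are independent.

We estimate the integral for fixed $M$. Put $A_x=M^{-1}(N(x))$. The degrees of $x\in R_\tau$ and $y\in M(R_\tau)$ in the induced subgraph are $|A_x\cap R_\tau|$ and $|N(y)\cap R_\tau|$. For a set $W$ of size $w$ and a subset $S$ of size $s\ge1$, we have
\begin{equation}\label{eq:beta}
\int_0^1\Pr(R_\tau\cap W=S)\,\frac{d\tau}\tau=\int_0^1\tau^{s-1}(1-\tau)^{w-s}\,d\tau=\frac1{s\binom ws}.
\end{equation}
Since $x\in A_x$ and $M^{-1}(y)\in N(y)$, a vertex of degree $r$ in either class contributes
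\[
\frac12\sum_{s=1}^r\binom{r-1}{s-1}\frac{\log s}{s\binom rs}=\frac12g(r)
\]
to the integral in \eqref{eq:integral}.

It remains to bound the amount subtracted for an edge $xy$. Let $u=|A_x\mathbin{\triangle}N(y)|$. Both $x$ and $M^{-1}(y)$ lie in $A_x\cap N(y)$, so $|A_x\cup N(y)|<2d$. Enlarge this union to a set $W$ of size $2d$ by adding dummy elements, which we also put into $R_\tau$ independently with probability $\tau$. Let $W_0$ consist of $x$ and $M^{-1}(y)$ if these are distinct, and of $x$ and a dummy element otherwise.

Suppose that $R_\tau\cap W=S\supseteq W_0$ and $|S|=s$. Then the edge $xy$ is present, and the degrees $i_S$ and $j_S$ of its ends lie between $1$ and $s$. By the mean value theorem,
\[
\bigl(i_S^{-1/2}-j_S^{-1/2}\bigr)^2\ge\frac{(i_S-j_S)^2}{4s^3}.
\]
We can write $i_S-j_S=\sum_{v\in S\setminus W_0}\varepsilon_v$ with fixed numbers $\varepsilon_v\in\{0,\pm1\}$, $v\in W\setminus W_0$, exactly $u$ of which are non-zero. Summing over all such $S$ of size $s$ gives
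\[
\sum_S(i_S-j_S)^2=u\binom{2d-3}{s-3}+\Bigl(\Bigl(\sum_v\varepsilon_v\Bigr)^2-u\Bigr)\binom{2d-4}{s-4}\ge u\binom{2d-4}{s-3}.
\]
By \eqref{eq:beta}, the amount subtracted for $xy$ is at least
\[
u\sum_{s=3}^{2d-1}\frac{\binom{2d-4}{s-3}}{8s^4\binom{2d}s}=\kappa_du.\qedhere
\]
\end{proof}

\subsection{Blocks}

The remainder term is large unless the graph contains near-copies of $K_{d,d}$. To make this precise, we define $\eta$ and $\mu$ by
\[
\eta=\frac1{128k},\qquad\mu^d=d!\,\exp\Bigl(-\frac{k+1/2}d\Bigr).
\]
By \eqref{eq:theta}, we have
\begin{equation}\label{eq:mu}
\mu\le\theta^{1/d}\exp\Bigl(-\frac1{4d^2}\Bigr).
\end{equation}

\begin{definition}
Let $G$ have maximum degree at most $d$. A \emph{block} of $G$ is an unordered pair $Q=\{A,B\}$ of $d$-element vertex sets, its \emph{classes}, such that at most $\eta d$ pairs in $A\times B$ are non-adjacent. These pairs are the \emph{missing edges} of $Q$, and their number is the \emph{defect} $\delta(Q)$. A block is \emph{light} if $\delta(Q)\le k$, and \emph{heavy} otherwise.
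\end{definition}

We did not require any disjointness, since it is automatic.

\begin{lemma}\label{lem:disjoint}
The two classes of a block are disjoint, and distinct blocks have no vertex in common.
\end{lemma}

\begin{proof}
Let $\{A,B\}$ and $\{A',B'\}$ be blocks with $A\cap A'\ne\emptyset$. A vertex of $A\cap A'$ has at least $(1-\eta)d$ neighbours in each of $B$ and $B'$, so $|B\cap B'|\ge(1-2\eta)d$. A vertex of $A'\setminus A$ would thus have at least $(1-3\eta)d$ neighbours in $B$. But the vertices of $B$ have at most $\eta d$ neighbours outside $A$ in total, counted with multiplicity. Hence $A=A'$, and $B=B'$ follows by symmetry.

If $A\cap B\ne\emptyset$, we apply this to $(A',B')=(B,A)$ and get $A=B$. Then the $d$ pairs $(x,x)$ are non-adjacent, which is impossible.
\end{proof}

The factor $\log d$ in $\kappa_d$ now shows that graphs without blocks have few perfect matchings.

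\begin{lemma}\label{lem:block-free}
If $G$ has maximum degree at most $d$ and contains no block, then
\[
\PM(G)\le\prod_{v\in V(G)}\mu^{1/2}\exp\Bigl(-\frac{d-\deg v}{8d}\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $\PM(G)>0$. Let $H$ be the bipartite double cover of $G$, whose perfect matchings are counted by the permanent of the adjacency matrix of $G$. As observed by Alon and Friedland \cite{AF}, ordered pairs of perfect matchings of $G$ correspond to those permutations in this permanent whose cycles all have even length. Hence $\PM(G)^2\le\PM(H)$.

We apply Theorem~\ref{thm:remainder} to $H$, identifying both classes with $V(G)$. If $\deg x=d$, then $\sum_{y\in N(x)}|M^{-1}(N(x))\setminus N(y)|$ is the number of non-adjacent pairs in $M^{-1}(N(x))\times N(x)$. This number exceeds $\eta d$, since there is no block. Therefore
\[
2\log\PM(G)\le\sum_{\deg v=d}\bigl(g(d)-\kappa_d\eta d\bigr)+\sum_{\deg v<d}g(\deg v).
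\]
For large $d$, we have $\kappa_d\eta d\ge(k+\frac12)/d^2$, so every term of the first sum is at most $\log\mu$.

For $r\ge2$, the inequality between the arithmetic and geometric means gives $g(r)\le\log\frac{r+1}2$, and thus
\[
g(r)-g(r-1)=\frac{\log r-g(r)}{r-1}\ge\frac1{r-1}\log\frac{2r}{r+1}\ge\frac1{2r}.
\]
For $1\le r<d$, it follows that $g(r)\le g(d)-\frac{d-r}{2d}\le\log\mu-\frac{d-r}{4d}$. This is the required bound for the terms of the second sum.
\end{proof}

\section{The upper bound: local structure}\label{sec:local}

In this section, $G$ is any graph of order $2n$ and maximum degree at most $d$. Let $L$ be the subgraph induced by the vertices of the light blocks, let $2n_L$ be its order, and let $V_0$ be the set of vertices that belong to no block. We show that every vertex outside $L$ is worth at most a factor $\mu^{1/2}$.

\subsection{Trails}

An edge is an \emph{outer edge} if it has an end in a block but does not join the two classes of a block. By the degree bound, each class of a block $Q$ contains at most $\delta(Q)$ ends of outer edges, counted with multiplicity.

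A set $X$ of outer edges is \emph{feasible} if it is a matching whose vertex set $V(X)$ meets every block in a balanced set. Let $Z_Q(X)$ be the number of perfect matchings of the bipartite graph between the classes of $Q$ after $V(X)$ has been removed. Classifying perfect matchings by their outer edges, we get
\begin{equation}\label{eq:expansion}
\PM(G)=\sum_{X\text{ feasible}}\PM\bigl(G[V_0\setminus V(X)]\bigr)\prod_QZ_Q(X).
\end{equation}
We treat this sum in the manner of a polymer model (cf.~\cite{KP}), although only an elementary upper bound is needed.

\begin{definition}
Let $u_1v_1,\dots,u_\ell v_\ell$ be distinct outer edges such that $v_i$ and $u_{i+1}$ lie in opposite classes of one block for $1\le i<\ell$. They form a \emph{closed trail} if the same is true of $v_\ell$ and $u_1$, and an \emph{open trail} if $u_1,v_\ell\in V_0$. The pairs $(v_i,u_{i+1})$, including $(v_\ell,u_1)$ in the closed case, are the \emph{passages} of the trail. Trails that differ by reversal or cyclic shift are identified.
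\end{definition}

Every trail has length $\ell\ge2$. A feasible set $X$ can be split into trails by pairing, in each block, its ends in one class with its ends in the other. We fix one such splitting for every $X$. If $X'$ is obtained by discarding some of these trails, then $X'$ is feasible, and Lemma~\ref{lem:basic}(2) gives
\begin{equation}\label{eq:discard}
Z_Q(X)\le Z_Q(X')\,\bigl(d-2\delta(Q)\bigr)^{-h},
\end{equation}
where $h$ is the number of passages of the discarded trails through $Q$.

\begin{proposition}\label{prop:local}
We have $\PM(G)\le\PM(L)\,\mu^{n-n_L}$.
\end{proposition}

\begin{proof}
For $v\in V_0$, let $\beta_v$ be the number of outer edges at $v$, and put $w_v=\mu^{1/2}\exp(-\beta_v/(8d))$. Induced subgraphs of $G[V_0]$ contain no block, so Lemma~\ref{lem:block-free} yields
\[
\PM\bigl(G[V_0\setminus V(X)]\bigr)\le\prod_{v\in V_0\setminus V(X)}w_v.
\]
Since $d!\ge(d/e)^d$ and $e^{5/4}<4$, we also have $w_uw_v\ge\mu e^{-1/4}\ge d/4$ for all $u,v\in V_0$.

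Call a trail \emph{bad} if it is open or passes through a heavy block. Give a bad trail $\Gamma$ of length $\ell$ the weight $\omega(\Gamma)=(2/d)^\ell$ if it is closed, and $\omega(\Gamma)=(4/d)(2/d)^{\ell-1}$ if it is open. Let $X'$ arise from a feasible set $X$ by discarding its bad trails. Then $X'$ is a feasible set of $L$, and the vertices of $V_0\cap V(X)$ are exactly the ends of the open trails of $X$. By \eqref{eq:discard}, the term of $X$ in \eqref{eq:expansion} is at most
\[
\prod_{Q\text{ light}}Z_Q(X')\prod_{Q\text{ heavy}}Z_Q(\emptyset)\prod_{v\in V_0}w_v\prod_{\Gamma\text{ bad trail of }X}\omega(\Gamma).
\]
The set $X$ is determined by $X'$ and its set of bad trails. Summing over these two objects independently and using $1+\omega\le e^\omega$, we obtain
\begin{equation}\label{eq:polymer}
\PM(G)\le\PM(L)\prod_{Q\text{ heavy}}Z_Q(\emptyset)\prod_{v\in V_0}w_v\cdot\exp\Bigl(\sum_{\Gamma\text{ bad}}\omega(\Gamma)\Bigr).
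\end{equation}

A trail that has entered a block can be continued in at most $\eta d$ ways. Hence the open trails have total weight at most
\[
\sum_{v\in V_0}\frac{4\beta_v}d\sum_{\ell\ge2}(2\eta)^{\ell-1}\le\sum_{v\in V_0}\frac{16\eta\beta_v}d\le\sum_{v\in V_0}\frac{\beta_v}{8d}.
\]
Together with the factors $w_v$, they contribute at most $\mu^{|V_0|/2}$ to \eqref{eq:polymer}.

Now let $Q$ be a heavy block of defect $\delta$. A closed trail through $Q$ can be written so that it starts in a prescribed class of $Q$. So these trails have total weight at most $(2\delta/d)\sum_{\ell\ge2}(2\eta)^{\ell-1}\le8\eta\delta/d$. By Lemma~\ref{lem:basic}(1), we have $Z_Q(\emptyset)\le d!\exp(-(1-\eta)\delta/d)$. Thus $Q$ and the closed trails through it contribute at most
\[
d!\,\exp\Bigl(-\frac{(1-9\eta)\delta}d\Bigr)\le\mu^d,
\]
because $\delta\ge k+1$ and $9\eta(k+1)\le\frac12$. Multiplying these bounds proves the proposition.
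\end{proof}

\subsection{Connected graphs}

For $k=1$, there is no freedom left in the arrangement of the light blocks.

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Take $k=1$, so that $\theta=(d-1)\,(d-1)!$. If $G$ has a block of defect $0$, then $G=K_{d,d}$, which is the case $t=1$ of the theorem. Otherwise, every light block has exactly one missing edge. Each end of this missing edge meets at most one outer edge, and no other vertex of the block meets any.

Suppose that $L$ contains a closed trail, say of length $t$. This trail and the $t$ blocks on it form the $d$-regular graph described in the theorem, and by connectivity this is all of $G$. The only feasible sets are the empty set and the whole trail, so $\PM(G)=\theta^t+((d-1)!)^t$.

If $L$ contains no closed trail, then its only feasible set is the empty set, and $\PM(L)=\theta^{n_L/d}$. Proposition~\ref{prop:local} and \eqref{eq:mu} give $\PM(G)\le\theta^{n/d}$.
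\end{proof}

\section{The upper bound: global structure}\label{sec:global}

From now on, let $k\ge2$, $n\ge3d$ and $G\in\calG(n,d,k)$. The remaining comparisons take place on successively finer scales. Terms of relative order $d^{-2}$ force the blocks to lie on a cycle, terms of order $d^{-3}$ fix the missing edges, and the permutation $\sigma$ is decided by still smaller terms.

\subsection{Strings}

We first introduce graphs that resemble chains and necklaces, but whose missing edges may be placed differently.

\begin{definition}
Take disjoint blocks, each a copy of $K_{d,d}$ with $k$ disjoint edges missing. In each block, divide the $2k$ ends of the missing edges into two \emph{ports}, each having $a$ vertices in one class and $b$ in the other. A \emph{link} is a perfect matching between ports of two blocks such that two of its edges end in the same class of one block if and only if they do so in the other. A \emph{linear string} or \emph{cyclic string} is obtained by arranging the blocks along a path or along a cycle of length at least $3$, respectively, and joining consecutive blocks by links, with no port used twice.
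\end{definition}

For a light block $Q$ of $G$, let $\rho(Q)$ be the number of closed trails of length $2$ in $L$ that pass through $Q$. We call $Q$ \emph{good} if its missing edges are disjoint and $\rho(Q)=2ab$. Let $\calU$ be the set of light blocks that are not good.

\begin{lemma}\label{lem:strings}
\begin{enumerate}
\item Every light block has defect $k$, and no outer edge has both ends in it. Two light blocks are joined by at most $k$ edges.
\item Every light block $Q$ satisfies $\rho(Q)\le2ab$.
\item Either $G$ is a cyclic string, or the components of the subgraph induced by the good blocks are linear strings. In the second case, each of these strings is joined to $\calU$ by $2k$ edges, which carry exactly $2ab$ closed trails of length $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A light block $Q$ contains at most $2\delta(Q)\le2k$ ends of outer edges, and at least $2k-1$ edges leave it. This proves the first sentence of (1). If two light blocks are joined by $s$ edges, then at most $4k-2s$ edges leave their union. This union is not all of $G$, so $s\le k$.

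The edges between $Q=\{A,B\}$ and another light block $\{A',B'\}$ fall into two \emph{bundles}: those of type $AB'$ or $BA'$, and those of type $AA'$ or $BB'$. A closed trail of length $2$ consists of two edges of the same bundle, one of each type. So a bundle of $s$ edges carries at most $\lfloor s^2/4\rfloor$ such trails. The quotient $\lfloor s^2/4\rfloor/s$ is strictly increasing for $s\ge1$, every bundle has at most $k$ edges, and the bundles at $Q$ have at most $2k$ edges in total. Hence $\rho(Q)\le2k\cdot ab/k$, which is (2).

If equality holds, there are exactly two non-empty bundles at $Q$, each with $a$ edges of one type and $b$ of the other. By (1), they lead to different blocks. If $Q$ is good, the degree bound shows that the ends of these $2k$ edges in $Q$ are the $2k$ ends of its missing edges. Thus the two bundles define two ports, and a bundle between good blocks is a link. So the good blocks induce a disjoint union of strings. A cyclic string is $d$-regular and must then be all of $G$. The two unused ports of a linear string are joined by bundles to light blocks that are not good. This proves (3).
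\end{proof}

\subsection{Exchanging missing edges}

The number of perfect matchings is a linear form in the numbers $Z_Q(X)$ of a single block, with coefficients that depend only on the rest of the graph. Estimates for the ratios of these coefficients suffice to decide whether the block should be replaced. Heuberger and Wagner \cite[Section~4]{HW} use this kind of exchange argument for maximum matchings in trees.

Call a block of a string \emph{straight} if each of its missing edges joins the two ports. Any block can be made straight, keeping its ports and all links, by choosing a different set of missing edges on the same $2k$ vertices. This is possible because one port has as many vertices in $A$ as the other has in $B$.

\begin{lemma}\label{lem:exchange}
Let $F$ be a string with at least two blocks, and let $Q$ be a block of $F$ that is not straight. If $F'$ is obtained by making $Q$ straight, then $\PM(F')>\PM(F)$.
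\end{lemma}

\begin{proof}
Let $Y$ range over the sets of link edges at $Q$ whose ends in $Q$ form a balanced set. Let $W(Y)$ be the number of perfect matchings of the graph obtained from $F$ by removing $Q$ and $V(Y)$. Then
\[
\PM(F')-\PM(F)=\sum_Y\bigl(Z'_Q(Y)-Z_Q(Y)\bigr)W(Y),
\]
where $Z'_Q$ refers to the new block. We have $Z_Q'(\emptyset)=Z_Q(\emptyset)$, and for $|Y|=2j$, Lemma~\ref{lem:basic}(1) gives
\begin{equation}\label{eq:Z-difference}
|Z'_Q(Y)-Z_Q(Y)|\le k\,(d-j-1)!.
\end{equation}

Suppose that $Y$ is balanced on each port of $Q$ separately. Then it removes a balanced set from each neighbouring block, and as in the proof of Lemma~\ref{lem:chain},
\begin{equation}\label{eq:W-balanced}
W(Y)=W(\emptyset)\,d^{-j}\bigl(1+O(1/d)\bigr).
\end{equation}
If $Y$ is not balanced on each port, the imbalance is passed on from link to link in any perfect matching that extends $Y$ and has no further link edges at $Q$. In a linear string, this is impossible at the end blocks, so $W(Y)=0$. In a cyclic string with $t\ge3$ blocks, every block loses a vertex of each class to the links. Then $W(Y)\le(2^k(d-1)!)^{t-1}$, whereas $W(\emptyset)\ge P^{t-1}$. In both cases,
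\begin{equation}\label{eq:W-unbalanced}
W(Y)=O(d^{-2})\,W(\emptyset).
\end{equation}

Call $Y$ \emph{short} if it consists of two edges at the same port. By \eqref{eq:Z-difference}--\eqref{eq:W-unbalanced}, the sets that are not short contribute $O\bigl((d-2)!\,d^{-2}\bigr)W(\emptyset)$ in total.

Removing the ends of a short set leaves $k-2$ missing edges in the new block. The same is true in the old block, unless these two ends form a missing edge, in which case $k-1$ are left. So $Z_Q'(Y)=Z_Q(Y)$ except in this last case. There, $Z'_Q(Y)-Z_Q(Y)$ is the number of perfect matchings of $K_{d-2,d-2}$ with $k-2$ disjoint edges missing, which is at least $(d-2)!/2$.

The two ports of $Q$ have the same size, so they contain the same number of missing edges. This number is positive because $Q$ is not straight. At least one port is used by a link, so the exceptional case occurs. By \eqref{eq:W-balanced}, the short sets contribute at least $(d-2)!\,W(\emptyset)/(4d)$, and this outweighs the other terms.
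\end{proof}

Repeated application of the lemma leads to the graphs of Section~\ref{sec:description}.

\begin{lemma}\label{lem:straight}
Let $F$ be a string with $t$ blocks. If $F$ is linear, then $\PM(F)\le\PM(C_t)$. If $F$ is cyclic, then there is an admissible or reversing permutation $\sigma$ such that $F\cong N_t(\sigma)$ or $\PM(F)<\PM(N_t(\sigma))$.
\end{lemma}

\begin{proof}
The case $t=1$ is trivial. By Lemma~\ref{lem:exchange}, it suffices to identify the strings in which all blocks are straight. In the first block, label the port leading to the second block by $y_1,\dots,y_k$, in such a way that $y_1,\dots,y_a$ lie in one class and the other vertices in the other class. Let $x_s$ be the other end of the missing edge at $y_s$. In the next block, call the neighbour of $y_s$ along the link $x_s$, and call the other end of its missing edge $y_s$. Continue in this way. By the definition of a link, every block becomes a bead, and a linear string becomes $C_t$. In a cyclic string, the last link joins $y_1,\dots,y_a$ to the set of all vertices $x_s$ in one class of the first bead. So the corresponding permutation is admissible or reversing.
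\end{proof}

\subsection{Reduction to cyclic strings}

By Lemma~\ref{lem:chain}, a linear string loses a factor $\exp(-ab/d^2)$ at its ends. This loss offsets the short trails by which it is attached to the rest of the graph.

\begin{proposition}\label{prop:global}
If $G$ is not a cyclic string, then $\PM(G)\le\theta^{n/d}\exp\bigl(-1/(4d^2)\bigr)$.
\end{proposition}

\begin{proof}
Let $u=|\calU|$, and let $F_1,\dots,F_c$ be the linear strings formed by the good blocks. They send $2kc$ edges to $\calU$ by Lemma~\ref{lem:strings}, so $c\le u$. Exactly $2abc$ closed trails of length $2$ pass through one good block and one block of $\calU$. The sum $\sum_{Q\in\calU}\rho(Q)$ counts these once, and it counts the trails through two blocks of $\calU$ twice. Hence the number of closed trails of length $2$ in $L$ that meet $\calU$ is
\[
abc+\frac12\sum_{Q\in\calU}\rho(Q).
\]
For $\ell\ge3$, at most $uk^\ell$ closed trails of length $\ell$ in $L$ meet $\calU$.

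We expand $\PM(L)$ by \eqref{eq:expansion} and discard the trails that meet $\calU$. By \eqref{eq:discard}, a discarded trail of length $\ell$ can be given the weight $(d-2k)^{-\ell}$. The argument that led to \eqref{eq:polymer} now yields
\[
\PM(L)\le\prod_{i=1}^c\Bigl(\PM(F_i)\exp\frac{ab}{d^2}\Bigr)\prod_{Q\in\calU}\Bigl(Z_Q(\emptyset)\exp\frac{\rho(Q)}{2d^2}\Bigr)\cdot\exp\bigl(O(ud^{-3})\bigr).
\]
If $F_i$ has $t_i$ blocks, then its factor is at most $\theta^{t_i}\exp(O(d^{-3}))$ by Lemmata~\ref{lem:straight} and~\ref{lem:chain}.

Let $Q\in\calU$. If its missing edges are disjoint, then $Z_Q(\emptyset)=P$ and $\rho(Q)\le2ab-1$. Otherwise, $\nu\le\binom k2-1$ in Lemma~\ref{lem:basic}(1), so that $Z_Q(\emptyset)\le P\exp(-d^{-2}+O(d^{-3}))$, and we still have $\rho(Q)\le2ab$. In both cases, the factor of $Q$ is at most
\[
P\exp\Bigl(\frac{ab-1/2}{d^2}+O(d^{-3})\Bigr)=\theta\exp\Bigl(-\frac1{2d^2}+O(d^{-3})\Bigr).
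\]
Since $c\le u$, it follows that $\PM(L)\le\theta^{n_L/d}\exp(-u/(4d^2))$. Proposition~\ref{prop:local} and \eqref{eq:mu} give
\[
\PM(G)\le\theta^{n/d}\exp\Bigl(-\frac{u+n-n_L}{4d^2}\Bigr).
\]
Finally, $u=0$ implies $c=0$ and $n_L=0$. So $u+n-n_L\ge1$ in every case.
\end{proof}

\subsection{Closing the necklace}

Only the permutation remains to be chosen. We first rule out the reversing ones.

\begin{lemma}\label{lem:reversing}
If $\sigma$ is reversing and $t\ge3$, then $\PM(N_t(\sigma))<\PM(N_t(\id))$.
\end{lemma}

\begin{proof}
A bead has an automorphism that interchanges its classes and maps $x_s$ to $x_{\sigma(s)}$ and $y_s$ to $y_{\sigma(s)}$. Hence deleting the same non-empty set of links from $N_t(\sigma)$ and from $N_t(\id)$ leaves isomorphic unions of chains. By inclusion--exclusion, the two graphs have equally many perfect matchings that avoid at least one link.

In $N_t(\id)$, at least $((d-1)!/2)^t$ perfect matchings meet every link: use just the edge at $y_1$ in each link. In $N_t(\sigma)$, the difference between the numbers of forward and backward edges of a perfect matching is preserved by every bead and changes its sign at the closing link. So it is zero. A perfect matching that meets every link therefore uses at least two vertices of each class of each bead for link edges. There are at most $(2^k(d-2)!)^t<((d-1)!/2)^t$ such matchings.
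\end{proof}

For admissible permutations, we derive an exact formula. It rests on the standard integral representation for the number of perfect matchings in the complement of a graph (cf.~\cite{Godsil}).

\begin{lemma}\label{lem:twist}
If $\sigma$ is admissible and $t\ge3$, then $N_t(\sigma)\cong N_t^*$ or $\PM(N_t(\sigma))<\PM(N_t^*)$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_t$ be independent standard complex Gaussian variables. Then $\E\,z_h^p\bar z_h^q$ equals $p!$ for $p=q$ and $0$ otherwise, which is $\PM(K_{p,q})$. Let $\Lambda$ be the graph on the vertices of $N_t(\sigma)$ whose edges are the missing edges, with weight $-1$, and the link edges, with weight $1$. Give the vertices in the classes $A$ and $B$ of the $h$-th bead the weights $z_h$ and $\bar z_h$, respectively. The weight of a matching of $\Lambda$ is the product of the weights of its edges and of its uncovered vertices. By inclusion--exclusion over the missing edges, $\PM(N_t(\sigma))$ is the expected total weight of all matchings of $\Lambda$.

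The isolated vertices of $\Lambda$ contribute the factor $\Omega=\prod_h|z_h|^{2(d-k)}$. The other components are cycles, one of length $2t\ell$ for each $\ell$-cycle of $\sigma$. Such a component contributes $\tr K^\ell$ if it belongs to $\sigma'$, and the complex conjugate if it belongs to $\sigma''$, where
\[
K=\prod_{h=1}^t\begin{pmatrix}\bar z_h&-1\\1&0\end{pmatrix}\begin{pmatrix}z_h&1\\1&0\end{pmatrix}.
\]
Here each factor belongs to a vertex, and its row and column record whether the preceding and the following edge are used. Put $\psi=\tr K$, and note that $\det K=(-1)^t$.

For a permutation $\pi$ of $r$ points, take the multigraph with one edge $\{s,\pi(s)\}$ for each $s$ with $\pi(s)\ne s$, and let $m_i(\pi)$ be its number of matchings with $i$ edges. By the Cayley--Hamilton theorem, the traces $\tr K^\ell$ satisfy the recurrence of the matching polynomials of cycles, with $\tr K=\psi$ and $\tr K^2=\psi^2-2\det K$. So the product of $\tr K^\ell$ over the cycles of $\pi$ is $\sum_im_i(\pi)(-\det K)^i\psi^{r-2i}$. We obtain
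\begin{equation}\label{eq:twist}
\PM(N_t(\sigma))=\sum_{\substack{0\le i\le a/2\\0\le j\le b/2}}(-1)^{(t+1)(i+j)}m_i(\sigma')\,m_j(\sigma'')\,E_{ij},\qquad E_{ij}=\E\bigl(\Omega\,\psi^{a-2i}\,\bar\psi^{\,b-2j}\bigr).
\end{equation}

Call $s=i+j$ the \emph{level} of a term. By the same representation, $E_{ij}$ counts the perfect matchings of a graph built like $N_t(\id)$, but with classes of size $d-2s$ and with $a-2i$ forward and $b-2j$ backward edges in each link. Hence
\[
\bigl((d-2s)!/2\bigr)^t\le E_{ij}\le\bigl(2^k(d-2s)!\bigr)^t.
\]
Thus each $E_{ij}$ is $O(d^{-2})$ times any $E_{i'j'}$ of lower level, uniformly in $t$. The coefficients in \eqref{eq:twist} are integers of size $O(1)$. To show that one permutation is strictly better than another, it is therefore enough to consider the lowest level on which their coefficients differ, and to check that all differences on this level are in its favour. Level $0$ does not depend on $\sigma$.

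The number $m_1(\pi)$ counts the points moved by $\pi$. For even $t$, the terms of level $1$ have a negative sign, so the identity is the unique best choice.

For odd $t$, all signs are positive. Level $1$ shows that neither $\sigma'$ nor $\sigma''$ may have a fixed point, unless it acts on a single point. This determines the coefficient of $E_{11}$. If $\pi$ acts on $r\ge2$ points, has no fixed point and has $q$ cycles of length $2$, then exactly $r-q$ pairs of edges of its multigraph intersect. So $m_2(\pi)=\binom r2-r+q$. Level $2$ therefore shows that both $\sigma'$ and $\sigma''$ must have as many $2$-cycles as possible, subject to the condition on fixed points. These are the cycle types of Definition~\ref{def:optimal}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorems~\ref{thm:structure} and~\ref{thm:main}]
For $k=1$, the upper bounds and the uniqueness follow from Theorem~\ref{thm:connected}. Let $k\ge2$, and let $G\in\calG(n,d,k)$ be optimal.

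If $d$ does not divide $n$, then $G$ is not a cyclic string, and Proposition~\ref{prop:global} gives $\PM(G)\le\theta^{n/d}$.

Let $n=td$ with $t\ge3$. By Proposition~\ref{prop:lower}, the graph $N_t^*$ belongs to $\calG(n,d,k)$, and
\[
\PM(G)\ge\PM(N_t^*)\ge\theta^t\bigl(1-O(d^{-3})\bigr)>\theta^t\exp\Bigl(-\frac1{4d^2}\Bigr).
\]
So $G$ is a cyclic string by Proposition~\ref{prop:global}. Lemmata~\ref{lem:straight}, \ref{lem:reversing} and~\ref{lem:twist} show that $\PM(G)<\PM(N_t^*)$ unless $G\cong N_t^*$. This proves Theorem~\ref{thm:structure}.

For every $k\ge1$, the asymptotic formula and the lower bound in Theorem~\ref{thm:main} follow from Proposition~\ref{prop:lower}, and \eqref{eq:theta} was shown in Lemma~\ref{lem:chain}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
N.~Alon and S.~Friedland.
\newblock The maximum number of perfect matchings in graphs with a given degree sequence.
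\newblock {\em Electron. J. Combin.}, 15:Note 13, 2008.

\bibitem{Anwar}
M.~F. Anwar.
\newblock Extremal permanents of regular matrices, symmetric designs and girth.
\newblock Preprint, arXiv:2612.45275.

\bibitem{Bregman}
L.~M. Br\'egman.
\newblock Certain properties of nonnegative matrices and their permanents.
\newblock {\em Dokl. Akad. Nauk SSSR}, 211:27--30, 1973.

\bibitem{CGHP}
G.~Caporossi, I.~Gutman, P.~Hansen, and L.~Pavlovi\'c.
\newblock Graphs with maximum connectivity index.
\newblock {\em Comput. Biol. Chem.}, 27:85--90, 2003.

\bibitem{DEHS}
J.~Donald, J.~Elwin, R.~Hager, and P.~Salamon.
\newblock A graph theoretic upper bound on the permanent of a nonnegative integer matrix.~I.
\newblock {\em Linear Algebra Appl.}, 61:187--198, 1984.

\bibitem{Furedi}
Z.~F\"uredi.
\newblock The number of maximal independent sets in connected graphs.
\newblock {\em J. Graph Theory}, 11:463--470, 1987.

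\bibitem{Galbiati}
G.~Galbiati.
\newblock An exact upper bound to the maximum number of perfect matchings in cubic pseudographs.
\newblock {\em Calcolo}, 18:361--370, 1981.

\bibitem{Godsil}
C.~D. Godsil.
\newblock Hermite polynomials and a duality relation for matchings polynomials.
\newblock {\em Combinatorica}, 1:257--262, 1981.

\bibitem{GGG}
J.~R. Griggs, C.~M. Grinstead, and D.~R. Guichard.
\newblock The number of maximal independent sets in a connected graph.
\newblock {\em Discrete Math.}, 68:211--220, 1988.

\bibitem{HW}
C.~Heuberger and S.~Wagner.
\newblock The number of maximum matchings in a tree.
\newblock {\em Discrete Math.}, 311:2512--2542, 2011.

\bibitem{HK}
P.~Horak and D.~Kim.
\newblock Connected cubic graphs with the maximum number of perfect matchings.
\newblock {\em J. Graph Theory}, 99:671--690, 2022.

\bibitem{KP}
R.~Koteck\'y and D.~Preiss.
\newblock Cluster expansion for abstract polymer models.
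\newblock {\em Comm. Math. Phys.}, 103:491--498, 1986.

\bibitem{LP}
L.~Lov\'asz and M.~D. Plummer.
\newblock {\em Matching theory}.
\newblock North-Holland, Amsterdam, 1986.

\bibitem{Merriell}
D.~Merriell.
\newblock The maximum permanent in $\Lambda_n^k$.
\newblock {\em Linear and Multilinear Algebra}, 9:81--91, 1980.

\bibitem{Minc}
H.~Minc.
\newblock Upper bounds for permanents of $(0,1)$-matrices.
\newblock {\em Bull. Amer. Math. Soc.}, 69:789--791, 1963.

\bibitem{MM}
J.~W. Moon and L.~Moser.
\newblock On cliques in graphs.
\newblock {\em Israel J. Math.}, 3:23--28, 1965.

\bibitem{Rad}
J.~Radhakrishnan.
\newblock An entropy proof of Bregman's theorem.
\newblock {\em J. Combin. Theory Ser. A}, 77:161--164, 1997.

\bibitem{Schrijver}
A.~Schrijver.
\newblock A short proof of Minc's conjecture.
\newblock {\em J. Combin. Theory Ser. A}, 25:80--83, 1978.

\bibitem{cubic}
The maximum number of perfect matchings of 3-connected cubic graphs.
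\newblock Preprint, arXiv:2612.43547.

\end{thebibliography}

\end{document}
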